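\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\gep}{\epsilon}
\newcommand{\gp}{\varphi}
\newcommand{\gl}{\lambda}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title[Uniform local limits and renewals at index zero]{Uniform local limit theorems and the strong renewal theorem at index zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sums $\tau_k$ of i.i.d.\ positive integer variables with $\bP(\tau_1=n)=\gp(n)/n$, where $\gp$ is slowly varying. Alexander and Berger found the asymptotics of $\bP(\tau_k=n)$ when $k\gp(n)\to0$. We remove this restriction: a single formula holds uniformly over all $1\le k<n$, and there is a similar one for $\bP(\tau_k\le n)$. Assuming only a slowly varying tail, we then give a necessary and sufficient condition for the local limit theorem to hold for all $k$ above a prescribed threshold. Finally we give a necessary and sufficient condition for the strong renewal theorem at index $0$. In particular we identify all recurrent renewals whose mass function is regularly varying with index $-1$.
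\end{abstract}

\maketitle

\section{Introduction}

Let $\tau=\{0=\tau_0,\tau_1,\tau_2,\dots\}$ be a recurrent renewal process with gaps in $\{1,2,\dots\}$, and put
\[
f_n:=\bP(\tau_1=n),\quad u_n:=\bP(n\in\tau),\quad r(x):=\bP(\tau_1>x),\quad \mu(x):=\bE[\tau_1;\tau_1\le x].
\]
We also write $r_n$ for $r(n)$. Our subject is the case of index $0$, where $r$ is slowly varying. The role of the stable limit theorem is then played by Darling's theorem \cite{Dar}, by which $k\,r(\tau_k)$ converges in law to an exponential variable. Local results have been obtained under the stronger assumption
\begin{equation}\label{eq:rv}
f_n=\gp(n)/n,\qquad \gp\text{ positive and slowly varying},
\end{equation}
which is satisfied by the (halved) return times of planar simple random walk.

\smallskip
Under \eqref{eq:rv}, Nagaev \cite{Nag} proved the strong renewal theorem
\begin{equation}\label{eq:nagaev}
u_n\sim f_n/r_n^2 .
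\end{equation}
Extending the upward large deviation results of \cite{NW}, Alexander and Berger \cite[Theorem 1.1]{AB} proved that
\begin{equation}\label{eq:AB}
\bP(\tau_k=n)\sim kf_n(1-r_n)^k\qquad\text{if } k\gp(n)\to0,
\end{equation}
and that a constant multiple of the right side is an upper bound for every $k\le n$. We determine what happens for all other values of $k$, and how far \eqref{eq:rv} can be weakened.

\subsection{Local limit theorems}

The following is known in the direction of larger $k$.
\begin{itemize}
\item By \cite[Theorem 1.2]{AB}, $\bP(\tau_k\le n)$ is known up to constants when $k\gp(n)$ is bounded, and its logarithm is known asymptotically when $k\gp(n)\to\infty$.
\item For triangular arrays with weights $\sim c/n$ truncated at a large level, Caravenna, Sun and Zygouras \cite{CSZ} proved weak convergence to the Dickman subordinator and a local renewal theorem. In that setting they sharpened the upper bound of \cite{AB}.
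\item For $k$ of order $n$ the classical saddle point method applies; see \cite{FM} and the references there.
\item Jain and Pruitt \cite{JP} obtained exact lower tail asymptotics under stochastic compactness, which fails at index $0$. Gaussian saddle point formulas for subordinators are proved under various conditions in \cite{AST,CK,DR,GLT}, and unimodal processes with slowly varying symbols are studied in \cite{GRT}.
\end{itemize}

To cover all $k$ at once, we take the saddle point of the \emph{size-biased} law of $\tau_k$. Let $L(\gl):=\bE[e^{-\gl\tau_1}]$ and
\[
\Lambda_k(\gl):=\log\bE\big[\tau_ke^{-\gl\tau_k}\big]=\log\big(k|L'(\gl)|L(\gl)^{k-1}\big).
\]
Let $d:=\min\{j:f_j>0\}$, so that $d=1$ under \eqref{eq:rv}. On $(0,\infty)$ the function $-\Lambda_k'$ decreases strictly from $+\infty$ to $kd$. For $n>kd$ we can therefore define $\gl=\gl_{k,n}$ and $v=v_{k,n}$ by
\begin{equation}\label{eq:saddle}
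-\Lambda_k'(\gl)=n,\qquad v:=\Lambda_k''(\gl).
\end{equation}
Finally set
\[
\Gamma^*(x):=\frac{\Gamma(x)}{\sqrt{2\pi}\,x^{x-1/2}e^{-x}},\qquad
D_{k,n}:=\frac1{\sqrt{2\pi v}\;\Gamma^*(n^2/v)\,\Gamma^*(n-k)} .
\]
By Stirling's formula, $\Gamma^*(x)\to1$ as $x\to\infty$. Our main result is proved in Section \ref{sec:llt}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:rv}. As $n\to\infty$, uniformly over $1\le k<n$,
\begin{align}
\bP(\tau_k=n)&\sim\frac kn\,|L'(\gl)|\,L(\gl)^{k-1}e^{\gl n}\,D_{k,n},\label{eq:local}\\
\bP(\tau_k\le n)&\sim\frac{L(\gl)^ke^{\gl n}}{1-e^{-\gl}}\,D_{k,n}.\label{eq:cumul}
\end{align}
\end{theorem}

For $k=n$ both probabilities equal $f_1^n$, so no value of $k$ is left out. The factor $\Gamma^*(n^2/v)$ matters when $k\gp(n)$ is bounded, where the tilted law is close to a gamma law. The factor $\Gamma^*(n-k)$ matters when $n-k$ is bounded, where it is close to a shifted Poisson law. Corrections of the same type appear in the formula of Hildebrand and Tenenbaum \cite{HT} for the number of integers with $k$ prime factors.

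The way in which \eqref{eq:AB} breaks down can be made explicit. With $\gamma$ denoting Euler's constant, let
\[
\Psi(t):=\frac{e^{-\gamma t}}{\Gamma(1+t)}=\prod_{j\ge1}\Big(1+\frac tj\Big)e^{-t/j},\qquad t\ge0 .
\]

\begin{theorem}\label{thm:explicit}
Assume \eqref{eq:rv}. As $n\to\infty$, uniformly over $1\le k\le n$,
\[
\frac{\bP(\tau_k=n)}{kf_n(1-r_n)^k}=\Psi\big(k\gp(n)\big)+o(1),\qquad
\frac{\bP(\tau_k\le n)}{(1-r_n)^k}=\Psi\big(k\gp(n)\big)+o(1).
\]
\end{theorem}

Since $\Psi$ decreases strictly from $1$ to $0$, the equivalence in \eqref{eq:AB} holds \emph{only} when $k\gp(n)\to0$, and the best constant in the upper bound of \cite{AB} is $1+o(1)$. Note that $t\Psi(t)$ is the density at the point $1$ of the Dickman subordinator at time $t$, see \cite[Theorem 1.1]{CSZ}.

\subsection{Necessary and sufficient conditions}

A local limit theorem that includes $k=1$ forces $f_n$ to be regular. For larger $k$ the other gaps smooth out the largest one, and less is needed. Given a slowly varying $\gp$, define the local averages
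\[
A(n,m):=\frac1{m\gp(n)}\sum_{n-m<j\le n}jf_j,\qquad 1\le m\le n .
\]
We say that a law has \emph{span $1$} if the differences of points of its support generate $\Z$.

\begin{theorem}\label{thm:iff}
Suppose that $\tau_1$ has span $1$ and $r$ is slowly varying. Let $\gp$ and $\kappa$ be slowly varying, with $\kappa$ non-decreasing and $1\le\kappa(n)\le1/r_n$. The following are equivalent.

(i) $\bP(\tau_k=n)\sim k\gp(n)n^{-1}(1-r_n)^k$ whenever $n\to\infty$ with $k\asymp\kappa(n)$.

(ii) For every $\gep>0$,
\begin{equation}\label{eq:cond}
\lim_{n\to\infty}\ \max_{1\le m\le n}\ e^{-\gep\kappa(n)r_m}\,|A(n,m)-1|=0 .
\end{equation}

(iii) $\mu(n)\sim n\gp(n)$, and for every $\delta>0$ the relation \eqref{eq:local} holds uniformly over $\delta\kappa(n)\le k\le(1-\delta)n/d$.
\end{theorem}

For $\kappa\equiv1$, condition \eqref{eq:cond} is equivalent to $f_n\sim\gp(n)/n$. For $\kappa(n)=1/r_n$, statement (i) is the local version of Darling's theorem. Thus the analog at index $0$ of Gnedenko's local limit theorem holds exactly under \eqref{eq:cond}, and it then extends automatically to downward deviations.

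\subsection{Renewal theorems}

When $r$ is regularly varying with index $-\alpha\in(-1,0)$, the strong renewal theorem asserts that $u_n$ is regularly varying with index $\alpha-1$. For aperiodic $\tau$ it always holds if $\alpha>1/2$, by \cite{GL}, and Caravenna and Doney \cite{CD} found a necessary and sufficient condition if $\alpha\le1/2$. The corresponding question for $\alpha=0$ was raised in \cite[Section 1.1]{AB}.

Let $r$ be slowly varying. For $K>1$ and large $x$, let
\[
\ell_K(x):=\max\{m\in\Z: r_m\ge K\,r(x)\}.
\]
For instance $\ell_K(n)=n^{1/K+o(1)}$ if $r_n\sim c/\log n$. We call a positive sequence $(h_n)$ \emph{admissible} if
\begin{gather}
h_m\asymp h_n\quad\text{uniformly over } n/2\le m\le n,\label{eq:H1}\\
h_{n-m}\sim h_n\quad\text{uniformly over } 0\le m\le\ell_K(n),\ \text{for every }K>1.\label{eq:H2}
\end{gather}
All regularly varying sequences are admissible, because $\ell_K(n)=o(n)$.

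\begin{theorem}\label{thm:srt}
Suppose that $\tau$ is aperiodic, $r$ is slowly varying and $h$ is admissible. Then $u_n\sim h_n/r_n^2$ if and only if, for every $K>2$,
\begin{equation}\label{eq:R1}
\bP(n-m<\tau_1\le n)\sim m\,h_n\quad\text{uniformly over }\ell_K(n)\le m\le\ell_2(n),
\end{equation}
and
\begin{equation}\label{eq:R2}
\lim_{K\to\infty}\limsup_{n\to\infty}\ \frac{r_n^2}{h_n}\sum_{m=1}^{\ell_K(n)}f_{n-m}\frac{h_m}{r_m^3}=0 .
\end{equation}
\end{theorem}

Written for $\alpha>0$ with $h_n=\alpha r_n/n$, \eqref{eq:R2} becomes the condition of \cite[Theorem 1.4]{CD}. The need for \eqref{eq:R1} is special to index $0$. For $\alpha>0$ the windows in \eqref{eq:R1} have length of order $n$, so their mass is dictated by the tail.

At index $0$ the strong renewal theorem can be understood either as regular variation of $u_n$ or as \eqref{eq:nagaev}. The next result treats both.

\begin{theorem}\label{thm:two}
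Suppose that $\tau$ is aperiodic.

(i) The sequence $u_n$ is regularly varying with index $-1$ if and only if $\mu(n)/n$ is slowly varying and \eqref{eq:R1}, \eqref{eq:R2} hold with $h_n=\mu(n)/n^2$. In that case $u_n\sim\mu(n)/(nr_n)^2$.

(ii) Suppose that $r$ is slowly varying and that $h=f$ satisfies \eqref{eq:H1} for large $n$. Then \eqref{eq:nagaev} holds if and only if $h=f$ satisfies \eqref{eq:H2}.
\end{theorem}

Part (i) carries no regularity hypothesis. Part (ii) does, and we do not characterize \eqref{eq:nagaev} for laws that violate \eqref{eq:H1}. Examples in Section \ref{sec:examples} show that neither form of the theorem implies the other.

\medskip
Section \ref{sec:smooth} contains the smoothing estimate on which all the results rest. Theorems \ref{thm:main} and \ref{thm:explicit} are proved in Section \ref{sec:llt}, the proof of Theorem \ref{thm:iff} is completed in Section \ref{sec:nec}, and Section \ref{sec:srt} deals with the renewal theorems.

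The letters $c,C$ denote positive constants that may change from line to line. Slowly varying functions are taken locally bounded away from $0$ and $\infty$. We use without comment the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Chapter 1]{BGT}.

\section{A smoothing estimate}\label{sec:smooth}

\subsection{Notation}

Sequences are indexed by $\Z$ and extended by zero. We write $b(I):=\sum_{j\in I}b_j$ and $\hat b(\theta):=\sum_jb_je^{ij\theta}$, and $\delta_0$ is the unit mass at $0$. Let $a_j:=jf_j$. Exchangeability of the gaps gives
\begin{equation}\label{eq:bias}
x\,f^{*k}(x)=k\,(a*f^{*(k-1)})(x).
\end{equation}
Size-bias identities of this kind are a standard route to local limit theorems for logarithmic structures, see \cite{ABT}. Slow variation of $r$ gives, for $1<K<K'$ and $x\to\infty$,
\begin{equation}\label{eq:sv}
\mu(x)=o(xr(x)),\qquad r(\ell_K(x))\sim Kr(x),\qquad 1\ll\ell_{K'}(x)\ll\ell_K(x)\ll x .
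\end{equation}

Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. For real $m\ge1$ define the sequence $V_m$ by $\hat V_m(\theta)=\chi(m\theta)$ on $[-\pi,\pi]$. For $0<m<1$ put $V_m:=\delta_0$. Let $H_m:=\delta_0-V_m$. Then
\begin{equation}\label{eq:nest}
V_{m'}-V_m=V_{m'}*H_m\qquad\text{if } m'\le m/2 .
\end{equation}
For $m\ge1$ we have $V_m(j)=m^{-1}V(j/m)$ with a fixed Schwartz function $V$. Hence $V_m$ has total sum $1$, and
\begin{equation}\label{eq:V}
\begin{gathered}
\|V_m\|_1\le C,\qquad \|V_m\|_\infty\le C/m,\\
\|V_m-V_m(\cdot-i)\|_1\le C|i|/m,\qquad \textstyle\sum_j|j|\,|V_m(j)|\le Cm .
\end{gathered}
\end{equation}
Also $\sum_j(m+|j|)|V_m(j+1)-V_m(j)|\le C$, so a summation by parts gives
\begin{equation}\label{eq:abel}
\|b*V_m\|_\infty\le\frac Cm\,\sup\big\{|b(I)|: I\text{ an interval of at most $m$ integers}\big\}.
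\end{equation}

\subsection{High frequencies of convolution powers}

In this subsection we allow $f_0>0$. We assume that there is $c_0>0$ such that, for all large $J$,
\begin{equation}\label{eq:M}
f(I)\ge c_0\frac{|I|}J\,f((J,2J])\quad\text{for every interval $I\subset(J,2J]$ of $\ell_8(J)$ integers.}
\end{equation}
This is the case if the masses of these intervals are within a constant factor of each other.

\begin{lemma}\label{lem:smooth}
Suppose that $f$ has span $1$, $r$ is slowly varying and \eqref{eq:M} holds. There are constants $K_0\ge2$ and $N_0,c,C$ with the following property. If $N\in[N_0,\infty]$ and $q$ is a probability on $\Z$ with $q_j\ge f_j/3$ for all $j\le N$, then for $k\ge0$ and $1\le m\le N/(2K_0)$,
\[
\|q^{*k}*H_m\|_1\le Ce^{-ck\Delta(m)},\qquad\text{where }\Delta(m):=r(K_0m)-r(N/2).
\]
\end{lemma}

\begin{proof}
As in Wiener's localization argument, we work on one band of frequencies at a time. On each band we replace $q$ by a signed measure with the same Fourier transform there and a smaller norm.

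\medskip
{\bf Step 1:} We show that there is $m^*$ such that, if $m>m^*$, $m'\le m$ and $r(m')\le3r(m)$, then
\begin{equation}\label{eq:band}
\|q^{*k}*(V_{m'}-V_m)\|_1\le Ce^{-ck\Delta(m)} .
\end{equation}
Note that $m'$ is large when $m$ is. The transform of $V_{m'}-V_m$ is supported in $1/m\le|\theta|\le2/m'$, and on this set the transform of $\psi:=V_{m'/2}*H_{2m}$ equals $1$.

Let $\mathcal J$ be the set of numbers $J=2^iK_0m$, $i\ge0$, with $2J\le N$ and $r(J)\ge r(m)/2$. Take $J\in\mathcal J$ with $F_J:=f((J,2J])>0$ and put $\ell=\ell_8(J)$. Since $r(\ell)\ge4r(m)\ge\frac43r(m')$, we have $\ell=o(m')$ as $m\to\infty$, uniformly in $J$ and $m'$. Choose $p$ adjacent intervals of $\ell$ integers in $(J,2J]$, with $p\ell\ge J/2$. Let $\sigma_J$ be the uniform law on their union. Let $\rho_J$ be the law that gives mass $1/p$ to each interval and is proportional to $f$ within each. By \eqref{eq:M}, $c_0F_J\rho_J\le2f$, so
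\[
\nu:=\frac{c_0}6\sum_{J\in\mathcal J}F_J\rho_J\le q .
\]
The laws $\rho_J$ and $\sigma_J$ can be coupled within distance $\ell$, and $\|\sigma_J-\sigma_J(\cdot-j)\|_1\le4|j|/J$. Hence \eqref{eq:V} gives, with absolute constants,
\[
\|\rho_J*\psi\|_1\le C\|(\rho_J-\sigma_J)*V_{m'/2}\|_1+C\|\sigma_J*H_{2m}\|_1\le C\Big(\frac\ell{m'}+\frac mJ\Big).
\]
This is at most $1/2$ if first $K_0$ and then $m^*$ are chosen large. So $q':=q-\nu+\nu*\psi$ satisfies $\|q'\|_1\le1-\|\nu\|_1/2$, and replacing $q$ by $q'$ does not change the left side of \eqref{eq:band}.

It remains to bound $\|\nu\|_1$ from below. The first number $J^*=2^iK_0m$ outside $\mathcal J$ satisfies $J^*>N/2$ or $r(J^*)<r(m)/2$. We may assume that $r(K_0m)\ge\frac34r(m)$ for $m>m^*$. In both cases
\[
\sum_{J\in\mathcal J}F_J=r(K_0m)-r(J^*)\ge\Delta(m)/3,
\]
and \eqref{eq:band} follows.

\medskip
{\bf Step 2:} We show that $\|q^{*k}*H_m\|_1\le Ce^{-ck}$ for $1\le m\le m^*$, whatever the fixed value of $m^*$.

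Choose $N_0$ so that $\nu:=\frac13f\ind_{[0,N_0]}$ has span $1$, and let $\beta$ be its mass. Then $|\hat\nu(\theta)|\le\beta'<\beta$ for $1/m^*\le|\theta|\le\pi$. Using $\|b\|_1\le C(\|\hat b\|_\infty+\|\hat b''\|_\infty)$, we get $\|\nu^{*j}*H_m\|_1\le C(\beta'')^j$ for some $\beta''\in(\beta',\beta)$. Expanding $(\nu+(q-\nu))^{*k}$ gives $\|q^{*k}*H_m\|_1\le C(1-\beta+\beta'')^k$.

\medskip
{\bf Step 3:} We sum over bands. Let $m_0:=m$. As long as $m_i>m^*$, let $m_{i+1}$ be the first of $m_i/2,m_i/4,\dots$ at which $r\ge2r(m_i)$. If $m^*$ is large, then $m_{i+1}\ge1$ and $r(m_{i+1})\le3r(m_i)$. Let $i_*$ be the first index with $m_{i_*}\le m^*$. Since $H_m=H_{m_{i_*}}+\sum_{i<i_*}(V_{m_{i+1}}-V_{m_i})$, Steps 1 and 2 give
\[
\|q^{*k}*H_m\|_1\le Ce^{-ck}+C\sum_{i<i_*}e^{-ck\Delta(m_i)} .
\]
For $i+1<i_*$ we have $r(K_0m_{i+1})\ge\frac32r(m_i)$, hence $\Delta(m_{i+1})\ge\frac32\Delta(m_i)$. This proves the lemma when $k\Delta(m)\ge1$. Otherwise the bound $\|H_m\|_1\le C$ is enough.
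\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:explicit}}\label{sec:llt}

We work in the setting of Theorem \ref{thm:iff}, and prove its implication (ii)$\Rightarrow$(iii) at the same time. Recall that \eqref{eq:rv} implies \eqref{eq:cond} with $\kappa\equiv1$.

\subsection{The saddle point}\label{sec:saddle}

In this subsection we use only
\begin{equation}\label{eq:Pi}
\mu(x)\sim x\gp(x),
\end{equation}
which follows from \eqref{eq:cond} by taking $m=n$. It implies that $\gp=o(r)$, and that
\begin{equation}\label{eq:g}
\sum_ja_j\,g(j/N)=N\gp(N)\Big(\int_0^\infty g(x)\,dx+o(1)\Big)\qquad\text{as }N\to\infty
\end{equation}
for every bounded, piecewise continuous $g$ with exponential decay.

For $\gl>0$ put $N:=1/\gl$ and $q_j:=f_je^{-\gl j}/L(\gl)$. Under $\bP_\gl$, let the gaps of $\tau$ have law $q$, and let $G$ be independent of $\tau$ with law proportional to $jq_j$. By \eqref{eq:g}, for fixed integers $p\ge1$, $y\in\mathbb R$ and $\eta\in(0,1)$, as $N\to\infty$,
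\begin{gather}
\bE_\gl[\tau_1^p]\sim(p-1)!\,N^p\gp(N),\qquad \bE_\gl[G^p]\sim p!\,N^p,\label{eq:mom}\\
\hat q(y/N)=1-\gp(N)\big(\log(1-iy)+o(1)\big),\qquad \bE_\gl[e^{iyG/N}]\to(1-iy)^{-1},\label{eq:cf}\\
r(\eta N)-r(N)\sim\gp(N)\log(1/\eta).\label{eq:incr}
\end{gather}
The choice $g(x)=(\ind_{\{x\le1\}}-e^{-sx})/x$ gives
\begin{equation}\label{eq:L}
L(s/n)=1-r_n-(\gamma+\log s+o(1))\gp(n),
\end{equation}
and by monotonicity this is locally uniform in $s>0$.

Let $S:=G+\tau_{k-1}$. By \eqref{eq:bias},
\begin{equation}\label{eq:S}
\bP_\gl(S=x)=x\,e^{-\gl x-\Lambda_k(\gl)}\,\bP(\tau_k=x).
\end{equation}
If $\gl$ is given by \eqref{eq:saddle}, then $S$ has mean $n$ and variance $v$, and \eqref{eq:local} says that
\begin{equation}\label{eq:goal}
\bP_\gl(S=n)\sim D_{k,n}.
\end{equation}
If this $\gl$ tends to $0$, then \eqref{eq:mom} gives
\begin{equation}\label{eq:nv}
n\sim N(1+k\gp(N)),\qquad v\sim N^2(1+k\gp(N)),
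\end{equation}
so that $n/k\to\infty$ and $\Gamma^*(n-k)\to1$. If instead $\gl$ stays away from $0$, then $k\asymp n$.

Suppose that $k\gp(n)$ is bounded. Then $n/k\to\infty$, so $\gl\to0$. By Potter's bounds $k\gp(N)\le C(n/N)^{1/2}\le C(1+k\gp(N))^{1/2}$, so $k\gp(N)$ is bounded. Conversely, if $\gl\to0$ and $k\gp(N)$ is bounded, then $N\asymp n$ and $\gp(N)\sim\gp(n)$. Thus if $k\gp(n)\to t\in[0,\infty)$ and $s:=1+t$, we obtain from \eqref{eq:nv} and \eqref{eq:L} that
\begin{equation}\label{eq:finite}
\gl n\to s,\qquad nD_{k,n}\to\frac{s^se^{-s}}{\Gamma(s)},\qquad L(\gl)^k\sim(1-r_n)^ke^{-\gamma t}s^{-t}.
\end{equation}
Since $|L'(\gl)|\sim n\gp(n)/s$, the right sides of \eqref{eq:local} and \eqref{eq:cumul} are then asymptotic to
\begin{equation}\label{eq:reduce}
\Psi(t)\,k\frac{\gp(n)}n(1-r_n)^k\qquad\text{and}\qquad\Psi(t)(1-r_n)^k
\end{equation}
respectively.

\subsection{Removing the high frequencies}

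For the rest of the section we assume \eqref{eq:cond} and fix $\delta>0$. Constants may depend on $\delta$.

For $x\in(J,2J]$ the product $\kappa(x)r(\ell_8(J))$ is bounded. So the intervals in \eqref{eq:M} satisfy $a(I)\sim|I|\gp(J)$, and Lemma \ref{lem:smooth} applies. Put $K_1:=4K_0$ and let $1\le m\le N/K_1$. Then $\Delta(m)$ is at least as large as each of $r(K_0m)-r(2K_0m)$ and $r(N/4)-r(N/2)$. By \eqref{eq:incr}, this gives $\Delta(m)\ge c(r(m)-r(N))$ when $m$ is large. For bounded $m$ and large $N$ the same inequality is obvious. Hence there is $c_1>0$ such that, for large finite $N$, any $q$ as in Lemma \ref{lem:smooth}, $k\ge1$ and $1\le m\le N/K_1$,
\begin{equation}\label{eq:E}
\|q^{*(k-1)}*H_m\|_1\le C\cE(m),\qquad\text{where }\cE(m):=e^{-c_1k(r(m)-r(N))}.
\end{equation}

Next let $b^{(n)}:=(a-\gp(n))\ind_{(n/2,n]}$. We claim that for each $\gep>0$ there are $\eta_n\to0$ such that, for all $m\ge1$ and all intervals $I$ of at most $m$ integers,
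\begin{equation}\label{eq:b}
|b^{(n)}(I)|\le\eta_n\,m\,\gp(n)\,e^{\gep\kappa(n)r(m)} .
\end{equation}
We may take $m$ to be an integer and $I=(x',x]\subset(\lfloor n/2\rfloor,n]$. If $m>n/4$, the claim follows from \eqref{eq:Pi}. Otherwise $I$ is the difference of $(x'-m,x]$ and $(x'-m,x']$. Both have length in $[m,2m]$, and we apply \eqref{eq:cond} to each.

The next lemma shows that the growth allowed by \eqref{eq:b} is beaten by the decay in \eqref{eq:E}.

\begin{lemma}\label{lem:multi}
There are $\gep>0$ and $C$ with the following property. Let $N,q,k$ be as in \eqref{eq:E}, let $1\le M\le N/K_1$, and let $0<\beta\le k/\delta$. If $\|b*V_m\|_\infty\le Be^{\gep\beta r(m)}$ for all $m>0$, then
\[
\|b*q^{*(k-1)}*H_M\|_\infty\le CBe^{\beta r(M)}\cE(M).
\]
\end{lemma}

\begin{proof}
Put $R(m):=1+\beta r(m)$. There is $C_1$, depending only on $r$, with $R(m)\le C_1R(2m)$ for all $m>0$. Let $m_0:=M$, and let $m_{i+1}$ be the first number $m$ among $m_i/2,m_i/4,\dots$ for which $R(m)\ge2R(m_i)$ or $m<1$. Stop at the first index $i_*$ with $m_{i_*}<1$. For $i<i_*$,
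\[
R(m_{i+1})\le2C_1R(m_i),\qquad R(m_i)-R(M)\ge2^i-1 .
\]
By \eqref{eq:nest}, $H_M=\sum_{i<i_*}V_{m_{i+1}}*H_{m_i}$. The norm in the statement is therefore at most
\[
\sum_{i<i_*}\|b*V_{m_{i+1}}\|_\infty\|q^{*(k-1)}*H_{m_i}\|_1\le CB\cE(M)\sum_{i<i_*}e^{2C_1\gep R(m_i)-c_1\delta(R(m_i)-R(M))}.
\]
If $2C_1\gep\le\min(1,c_1\delta/2)$, the exponent is at most $R(M)-\frac12c_1\delta(2^i-1)$, and the lemma follows.
\end{proof}

Now let $q$ be the tilted law with parameter $\gl=1/N$; it satisfies $q_j\ge f_j/3$ for $j\le N$. For $T$ a power of $2$, define
\[
\alpha_j:=jq_j\ind_{\{j\le T\}},\qquad \Phi:=k\,\alpha*q^{*(k-1)},\qquad z:=k\bE_\gl[\tau_1].
\]
Then
\begin{equation}\label{eq:Phi}
\Phi(x)=x\,\bP_\gl(\tau_k=x)=z\,\bP_\gl(S=x)\qquad\text{for }x\le T .
\end{equation}

\begin{lemma}\label{lem:high}
Let $N$ be large and $k\ge\delta\kappa(T)$. If $M\le N/K_1$ is a power of $2$ with $r(M)\le2r(N)$, then
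\[
\|\Phi*H_M\|_\infty\le Ce^{-ck(r(M)-r(N))}.
\]
\end{lemma}

\begin{proof}
Put $y:=k(r(M)-r(N))$. In this proof $J$ and $m$ run through $1,2,4,\dots$, with $J\le T$. Let $\alpha^J:=\alpha\ind_{(J/2,J]}$. We have $0\le\alpha^J\le Ce^{-J/2N}a\ind_{(J/2,J]}$. By \eqref{eq:b} and \eqref{eq:abel}, Lemma \ref{lem:multi} applies to $\alpha^J$ with $\beta=\kappa(J)$ and $B=C\gp(J)e^{-J/2N}$.

For $J>M$ we have $\kappa(J)r(M)\le2r(N)/r(J)\le C(1+J/N)^{1/2}$. By Lemma \ref{lem:multi} and \eqref{eq:incr}, these values of $J$ contribute at most
\[
Ck\,\cE(M)\sum_{J>M}\gp(J)e^{-J/4N}\le Cy\,e^{-c_1y}.
\]

For $J\le M$ we write $H_M=H_J+\sum_{J<m\le M}V_{m/2}*H_m$. To the first term we apply Lemma \ref{lem:multi} with $J$ in place of $M$, noting that $\kappa(J)r(J)\le1$. For the others we use
\[
\|\alpha^J*V_{m/2}*q^{*(k-1)}*H_m\|_\infty\le C\|\alpha^J\|_1\frac{\cE(m)}m,\qquad\sum_{J<m}\|\alpha^J\|_1\le Cm\gp(m).
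\]
In total, the values $J\le M$ contribute at most $C\sum_{m\le M}k\gp(m)\cE(m)$.

By \eqref{eq:incr} there is $m_0$ with $\gp(m)\le C(r(m)-r(2m))$ for $m\ge m_0$. The terms with $m<m_0$ add up to at most $Ce^{-ck}\le Ce^{-cy}$. The term $m=M$ is at most $Cye^{-c_1y}$. The remaining terms add up to at most
\[
C\sum_{m\le M/2}\int_{k(r(2m)-r(N))}^{k(r(m)-r(N))}e^{-c_1x}\,dx\le Ce^{-c_1y}.
\]
This proves the lemma.
\end{proof}

Since $\delta$ is arbitrary and $\kappa$ is slowly varying, the lemma may be used whenever $k\ge\delta\kappa(n)$ and $\kappa(T)\le2\kappa(n)$. As a first application, take $N=n$, $T\in[n,2n)$ and $M\in(n/2K_1,n/K_1]$. Then
\[
\Phi(n)\le\|\Phi*H_M\|_\infty+\|\Phi\|_1\|V_M\|_\infty\le C(1+k\gp(n)).
\]
We have $n\bP(\tau_k=n)=eL(1/n)^k\Phi(n)$. Using \eqref{eq:L} and $\gamma>1/2$, we get for large $n$
\begin{equation}\label{eq:apriori}
p_k(n):=\frac{n\,\bP(\tau_k=n)}{(1-r_n)^k}\le Ce^{-k\gp(n)/2}\qquad\text{for all }k\ge\delta\kappa(n).
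\end{equation}

\subsection{Proof of the local formula \eqref{eq:local}}

Let $k\ge\delta\kappa(n)$, and let $\gl=1/N$ be given by \eqref{eq:saddle}. To prove uniformity it is enough to consider sequences $(k,n)$, with $n\to\infty$, along which $\gl$ converges in $[0,\infty]$. When $\gl\to0$ we may also assume that $k\gp(N)\to t\in[0,\infty]$. This leaves four cases.

\medskip
{\bf Case 1.} $\gl\to0$ and $t=0$. By \eqref{eq:reduce} we must show that $p_k(n)\sim k\gp(n)$ when $k\gp(n)\to0$. (Under \eqref{eq:rv} this is \eqref{eq:AB}.) Let $\bar q:=f\ind_{[1,n]}/(1-r_n)$ and $Q:=\bar q^{*(k-1)}$. By \eqref{eq:bias},
\[
\frac{1-r_n}k\,p_k(n)=\gp(n)\,Q([0,n/2))+(b^{(n)}*Q)(n)+\sum_{j\le n/2}a_jQ_{n-j}.
\]
By Markov's inequality, $Q([0,n/2))=1-O(k\gp(n))$.

For the second term, write $\delta_0=V_M+H_M$ with $M=n/K_1$, and note that $\kappa(n)r(M)\le2$. By \eqref{eq:b}, \eqref{eq:abel} and Lemma \ref{lem:multi} (applied to $\bar q$, with $n$ in place of $N$), both parts are $o(\gp(n))$.

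For the third term, $Q_x\le p_{k-1}(x)/x$ when $n/2\le x\le n$. Altogether,
\begin{equation}\label{eq:boot}
p_k(n)=k\gp(n)\Big(1+o(1)+O\big(\max_{n/2\le x\le n}p_{k-1}(x)\big)\Big).
\end{equation}
If $k=1$ the maximum is $0$. Otherwise $k-1\ge\frac\delta2\kappa(x)$, so the maximum is bounded by \eqref{eq:apriori}, and $p_k(n)\to0$. This conclusion holds for every $\delta>0$ and every sequence in the present case. Applied to the pairs $(k-1,x)$, it shows that the maximum in \eqref{eq:boot} tends to $0$, as required.

\medskip
In Cases 2 and 3 we choose $T$ with $T/n\to\infty$ and $\kappa(T)\le2\kappa(n)$. Then $\bP_\gl(G>T)\to0$, so $\Phi/z$ is within $o(1)$ of the law of $S$ in $\ell^1$. Also $|\hat\Phi|/z\le|\hat q|^{k-1}$ and $z\sim Nk\gp(N)$.

\medskip
{\bf Case 2.} $\gl\to0$ and $0<t<\infty$. Put $s=1+t$, fix $\eta\in(0,1/K_1)$, and let $M$ be the power of $2$ in $(\eta N/2,\eta N]$. By Lemma \ref{lem:high} and \eqref{eq:incr},
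\[
\limsup\frac Nz\|\Phi*H_M\|_\infty\le\frac Ct\,\eta^{ct}.
\]
By Fourier inversion,
\[
\frac Nz(\Phi*V_M)(n)=\frac1{2\pi}\int\chi(yM/N)\,e^{-iyn/N}\,\frac{\hat\Phi(y/N)}z\,dy .
\]
Here $n/N\to s$, and $\hat\Phi(y/N)/z\to(1-iy)^{-s}$ boundedly by \eqref{eq:cf}. The cutoff equals $1$ for $|y|\le1/\eta$ and vanishes for $|y|\ge4/\eta$. The function $(1-iy)^{-s}$ is integrable because $s>1$, and it is the characteristic function of the gamma law with shape $s$. Letting $n\to\infty$ and then $\eta\to0$, and using \eqref{eq:Phi}, we get
\[
N\,\bP_\gl(S=n)\to s^{s-1}e^{-s}/\Gamma(s).
\]
By \eqref{eq:finite}, this is \eqref{eq:goal}.

\medskip
{\bf Case 3.} $\gl\to0$ and $t=\infty$. Then $n^2/v\to\infty$, so $D_{k,n}\sim(2\pi v)^{-1/2}$. We prove the stronger statement
\begin{equation}\label{eq:gauss}
\sup_{x\le n}\Big|\sqrt{2\pi v}\,\bP_\gl(S=x)-e^{-(x-n)^2/2v}\Big|\to0 .
\end{equation}
Let $M$ be the power of $2$ in $(N/2K_1,N/K_1]$. By Lemma \ref{lem:high}, $\sqrt v\,\|\Phi*H_M\|_\infty/z\le C\sqrt v/z\to0$.

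By \eqref{eq:mom} and Lyapunov's theorem, $(S-n)/\sqrt v$ is asymptotically standard normal. For $|\theta|\le2/M$,
\[
1-|\hat q(\theta)|^2\ge q_d\sum_{2d\le j\le M}q_j\big(1-\cos(\theta(j-d))\big)\ge c\,\theta^2N^2\gp(N),
\]
and so $|\hat\Phi(\theta)|/z\le e^{-cv\theta^2}$. Moreover $\sqrt v/M\to\infty$. Fourier inversion for $\Phi*V_M$, with the substitution $\theta=y/\sqrt v$ and dominated convergence, now gives \eqref{eq:gauss}.

\medskip
{\bf Case 4.} $\gl$ stays away from $0$. This case is classical. Here $k\asymp n$, the moments of $G$ are bounded, and $v=O(n)$, so $\Gamma^*(n^2/v)\to1$.

If $\gl$ has a finite limit, then $v\asymp n-k\asymp n$. The central limit theorem holds for $S$, and since the span is $1$ we have $|\hat q(\theta)|^{k-1}\le e^{-cv\theta^2}$ on $[-\pi,\pi]$. Fourier inversion gives \eqref{eq:gauss}, hence \eqref{eq:goal}.

If $\gl\to\infty$, then $n/k\to d$. This is outside the range of Theorem \ref{thm:iff}(iii), so we may assume \eqref{eq:rv}, and then $f_1,f_2>0$. We have $q_2\to0$, and for $p=1,2,3$,
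\[
\bE_\gl[(\tau_1-1)^p]\sim q_2,\qquad\bE_\gl[(G-1)^p]=O(q_2).
\]
Thus $n-k\sim kq_2\sim v$. Passing to a subsequence, $n-k$ either tends to infinity or is constant. In the first situation the Lyapunov ratio is $O(v^{-1/2})$ and $|\hat q(\theta)|^2\le1-2q_1q_2(1-\cos\theta)$, so \eqref{eq:gauss} follows as before. If $n-k=j$ is constant, then $S-k$ converges to the Poisson law with mean $j$. Therefore
\[
\bP_\gl(S=n)\to\frac{j^je^{-j}}{j!}=\frac1{\sqrt{2\pi j}\,\Gamma^*(j)},
\]
which is again \eqref{eq:goal}.

\medskip
This proves \eqref{eq:local} in Theorem \ref{thm:main}, and (ii)$\Rightarrow$(iii) in Theorem \ref{thm:iff}.\qed

\subsection{Proof of \eqref{eq:cumul} and of Theorem \ref{thm:explicit}}

In Cases 1 and 2, \eqref{eq:cf} shows that under $\bP_\gl$ the variable $\gl\tau_k$ converges to the gamma law with shape $t$, or to $0$ if $t=0$. Hence
\[
L(\gl)^{-k}\,\bP(\tau_k\le n)=\bE_\gl\big[e^{\gl\tau_k};\ \gl\tau_k\le\gl n\big]\to s^t/\Gamma(s),
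\]
which by \eqref{eq:finite} is \eqref{eq:cumul}.

In Cases 3 and 4 we have $z\sim n$, $\gl n\to\infty$ and $1/D_{k,n}=O(n)$. Since $e^{\Lambda_k(\gl)}=zL(\gl)^k$, \eqref{eq:S} and the bound $\bP(\tau_k\le n/2)\le L(\gl)^ke^{\gl n/2}$ give
\[
\frac{\bP(\tau_k\le n)}{L(\gl)^ke^{\gl n}}=\sum_{0\le j<n/2}\frac z{n-j}\,e^{-\gl j}\,\bP_\gl(S=n-j)+O(e^{-\gl n/2}).
\]
The error is $o(D_{k,n}/(1-e^{-\gl}))$, because $\gl ne^{-\gl n/2}\to0$. In the situations where we proved \eqref{eq:gauss} we have $\gl\sqrt v\to\infty$, so the sum is asymptotic to $D_{k,n}/(1-e^{-\gl})$. If $n-k$ is constant, then $\gl\to\infty$ and only the term $j=0$ matters. This completes the proof of Theorem \ref{thm:main}.

Along sequences with $k\gp(n)\to t<\infty$, Theorem \ref{thm:explicit} follows from Theorem \ref{thm:main} and \eqref{eq:reduce}. If $k\gp(n)\to\infty$, the first ratio tends to $0$ by \eqref{eq:apriori}. So does the second, by \eqref{eq:L} and the bound $\bP(\tau_k\le n)\le eL(1/n)^k$.\qed

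\section{Necessity: proof of Theorem \ref{thm:iff}}\label{sec:nec}

We have proved (ii)$\Rightarrow$(iii). If (iii) holds and $k\asymp\kappa(n)$, then $k\gp(n)=O(\gp(n)/r_n)\to0$, and (i) follows from \eqref{eq:reduce}. It remains to deduce (ii) from (i).

If $\kappa$ is bounded, (i) with $k=1$ gives $a_n\sim\gp(n)$, hence (ii). So assume that $\kappa(n)\to\infty$. Fix $\delta\in(0,1)$ and let $k:=\lceil\delta\kappa(n)\rceil$. By (i) and \eqref{eq:bias}, uniformly over $n/4\le x\le2n$,
\begin{equation}\label{eq:two}
(e^{-\delta}-o(1))\gp(n)\le\bE[a_{x-\tau_{k-1}}]\le(1+o(1))\gp(n).
\end{equation}
Summing the upper bound over $x\in(y-m,y+l]$ shows that, for $n/2\le y\le n$, $m\le n/4$ and $l\le n$,
\begin{equation}\label{eq:window}
a((y-m,y])\,\bP(\tau_{k-1}\le l)\le(1+o(1))(m+l)\gp(n).
\end{equation}

\medskip
{\bf Step 1:} We show that, for each $K\ge2$, $A(n,m)\to1$ uniformly over $m\le n$ with $\kappa(n)r_m\le K$.

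Such $m$ tend to infinity. Suppose first that $m\le n/4$. Take $\delta<1/(2K)$ and $l=\lfloor\delta m\rfloor$. By truncation at $l$ and \eqref{eq:sv},
\[
\bP(\tau_{k-1}>l)\le(k-1)\big(r_l+\mu(l)/l\big)\le\delta K+o(1).
\]
So \eqref{eq:window} gives
\begin{equation}\label{eq:upper}
a((y-m,y])\le\Big(\frac{1+\delta}{1-\delta K}+o(1)\Big)m\gp(n)\qquad\text{for }n/2\le y\le n .
\end{equation}
Next we sum the lower bound in \eqref{eq:two} over $x\in(n-m+l,n]$. We split according to whether $\tau_{k-1}$ lies in $[0,l]$, $(l,n/2]$ or $(n/2,n]$, and use \eqref{eq:upper} on the middle range. After division by $m\gp(n)$ this gives
\[
(1-\delta)e^{-\delta}-o(1)\le A(n,m)+3\delta K+\frac{\mu(n)}{\gp(n)}\max_{n/2<x\le n}\bP(\tau_{k-1}=x).
\]
By (i) and \eqref{eq:sv}, the last term is $O(k\mu(n)/n)=o(kr_n)=o(1)$. Since $\delta$ is arbitrarily small, $A(n,m)\to1$.

Taking $m=\lfloor n/4\rfloor$ and summing over consecutive blocks of this form, we get $\mu(n)\sim\sum_{j\le n}\gp(j)\sim n\gp(n)$. This settles the range $n/4<m\le n$.

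\medskip
{\bf Step 2:} We show that $A(n,m)\le Ce^{3\delta\kappa(n)r_m}$ for large $n$ and all $m\le n/4$.

Fix $m_0$ with $r_{m_0}\le1/2$. For $m\ge m_0$ take $l=\lceil4k\mu(m)\rceil$. By \eqref{eq:sv}, $l\le1+Cmkr_m$ and $l=o(n)$. Given that the first $k-1$ gaps are at most $m$, the mean of $\tau_{k-1}$ is at most $l/2$. Hence
\[
\bP(\tau_{k-1}\le l)\ge\tfrac12(1-r_m)^k\ge\tfrac12e^{-2kr_m}.
\]
Now \eqref{eq:window} gives $A(n,m)\le C(1+kr_m)e^{2kr_m}$, which is enough. For $m<m_0$ we use $A(n,m)\le m_0A(n,m_0)$.

\medskip
To conclude, let $\gep\in(0,1)$ and apply Step 2 with $\delta=\gep/6$. For large $n$, the terms of \eqref{eq:cond} with $\kappa(n)r_m>K\ge2$ have $m\le n/4$, so they are at most $Ce^{-\gep K/2}$. The other terms tend to $0$ by Step 1. Letting $K\to\infty$ proves (ii).\qed

\section{Strong renewal theorems}\label{sec:srt}

Let $w:=u*u$, $U_n:=u([0,n])$ and $W_n:=w([0,n])$. By \cite[Theorem 8.7.3]{BGT}, $U_n$ is slowly varying if and only if $r_n$ is, and then $U_n\sim1/r_n$. In that case $W_n\sim r_n^{-2}$, since $U_{n/2}^2\le W_n\le U_n^2$. The renewal property gives $u(I)\le U_{|I|}$ for every interval $I$. Summing \eqref{eq:bias} over $k$ yields
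\begin{equation}\label{eq:nu}
nu_n=\sum_{0\le m<n}a_{n-m}w_m ,
\end{equation}
an identity used in generating function form in \cite[Section 4.2]{AB}. We write $\ell_K$ for $\ell_K(n)$.

Any single term of \eqref{eq:R2} shows that this condition implies
\begin{equation}\label{eq:small}
f_n=o(h_n/r_n^2).
\end{equation}
Conversely, under \eqref{eq:small} any fixed number of terms in \eqref{eq:R2} is negligible. In particular, finitely many values of $h$ can be changed freely.

\subsection{Sufficiency in Theorem \ref{thm:srt}}

Put $B_n:=\max_{1\le j<n}u_jr_j^2/h_j$. We bound the errors in \eqref{eq:nu} by small multiples of $B_n$, so that no prior bound on $u_n$ is needed. By \eqref{eq:H1},
\begin{equation}\label{eq:w}
w_m\le2U_{m/2}\max_{m/2\le j\le m}u_j\le CB_n\,h_m/r_m^3\qquad\text{for }1\le m<n .
\end{equation}

\begin{lemma}\label{lem:bulk}
In the setting of Theorem \ref{thm:srt}, assume \eqref{eq:R1}. Then for each $K\ge2$,
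\[
\frac{r_n^2}{nh_n}\sum_{\ell_K<m<n}a_{n-m}w_m=1-K^{-2}+o(1+B_n).
\]
\end{lemma}

\begin{proof}
Fix $K'\ge4K$ and let $\ell:=\ell_{K'}$. The constants below do not depend on $K$ or $K'$. Write $\nabla_ib(j):=b_j-b_{j-i}$.

\medskip
{\bf Step 1:} We show that, for $0\le i\le\ell$ and $\ell_K<m<n$,
\begin{equation}\label{eq:osc}
|w_m-w_{m-i}|\le\Big(\frac C{K'}+o(1)\Big)B_n\frac{h_m}{r_n^3}.
\end{equation}
Conditions \eqref{eq:R1} and \eqref{eq:H1} imply \eqref{eq:M}. The law $f^\circ:=(\delta_0+f)/2$ also satisfies \eqref{eq:M}, it has span $1$, and $\sum_{k\ge0}(f^\circ)^{*k}=2u$. Apply Lemma \ref{lem:smooth} to $f^\circ$, with $q=f^\circ$ and $N=\infty$, and sum over $k$. This gives $\|u*H_M\|_1\le C/r(M)$ for all $M\ge1$.

Take $M=\ell_{K'/2}$, so that $\ell=o(M)$. By \eqref{eq:V},
\begin{equation}\label{eq:du}
\sum_{0\le j<n}|\nabla_iu(j)|\le2\|u*H_M\|_1+U_n\|\nabla_iV_M\|_1\le\Big(\frac C{K'}+o(1)\Big)\frac1{r_n}.
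\end{equation}
Let $u':=u\ind_{[0,m/3]}$ and $u'':=u-u'$. The bound \eqref{eq:du} also holds for $u'$, since the truncation adds at most $U_\ell\le C/(K'r_n)$. On $(2m/3,m]$, which contains $m-i$, we have $w=(u+u')*u''$. On $[0,m]$ we have $u''\le CB_nh_m/r_n^2$. This proves \eqref{eq:osc}.

\medskip
{\bf Step 2:} We replace $a_j$ by $\tilde a_j:=jh_j$.

Choose $n^*\in[n/2,n/2+\ell]$ so that $(\ell_K,n^*]$ splits into blocks of $\ell$ integers. By \eqref{eq:w} and \eqref{eq:sv}, the terms with $m>n^*$ add up to at most
\[
C\mu(n)B_nh_n/r_n^3=o(B_n)\,nh_n/r_n^2 .
\]
For $\ell_K<x\le n$ and large $n$, the ratio $r_\ell/r_x$ lies in $[4,2K']$. So \eqref{eq:R1} and \eqref{eq:H2} apply to the window of length $\ell$ ending at $x$. For a block $I$ with right endpoint $m_I$, this gives uniformly
\[
a(n-I)\sim\tilde a(n-I)\le C\ell nh_n,\qquad f(I)\sim\ell\,h_{m_I}.
\]
Write $w=\min_Iw+(w-\min_Iw)$ on $I$ and use \eqref{eq:osc}. We obtain
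\[
\Big|\sum_{m\in I}(a_{n-m}-\tilde a_{n-m})w_m\Big|\le o(1)\sum_{m\in I}\tilde a_{n-m}w_m+\Big(\frac C{K'}+o(1)\Big)B_n\frac{nh_n}{r_n^3}f(I).
\]
Since $\sum_If(I)\le r(\ell_K)\sim Kr_n$, the last terms add up to at most $(CK/K'+o(1))B_nnh_n/r_n^2$.

\medskip
{\bf Step 3:} We evaluate $\sum_{\ell_K<m\le n^*}\tilde a_{n-m}w_m$. Let $\gep\in(0,1)$. By \eqref{eq:H2}, the terms with $m\le\ell_{1+\gep}$ give
\[
(1+o(1))\,nh_n(W_{\ell_{1+\gep}}-W_{\ell_K})\sim\big((1+\gep)^{-2}-K^{-2}\big)nh_n/r_n^2 .
\]
By \eqref{eq:H1}, the others give at most $Cnh_n(W_n-W_{\ell_{1+\gep}})\le C\gep nh_n/r_n^2$. Letting $\gep\to0$ and $K'\to\infty$ finishes the proof.
\end{proof}

Now assume \eqref{eq:R1} and \eqref{eq:R2}, and let $\zeta_K$ be the $\limsup$ in \eqref{eq:R2}. Combining \eqref{eq:nu}, \eqref{eq:small}, \eqref{eq:w} and Lemma \ref{lem:bulk}, we get
\begin{equation}\label{eq:contract}
\Big|\frac{u_nr_n^2}{h_n}-1\Big|\le K^{-2}+o(1)+(C\zeta_K+o(1))B_n ,
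\end{equation}
with $C$ independent of $K$. Choosing $K$ with $C\zeta_K\le1/4$ shows that $B_{n+1}\le\max(B_n,2+B_n/2)$ for large $n$. Hence $B_n$ is bounded. Letting $n\to\infty$ and then $K\to\infty$ in \eqref{eq:contract} gives $u_n\sim h_n/r_n^2$.\qed

\subsection{Necessity in Theorem \ref{thm:srt}}

Assume that $u_n\sim h_n/r_n^2$. Then $g_n:=nu_n$ satisfies \eqref{eq:H1} and \eqref{eq:H2} for large $n$.

\medskip
{\bf Proof of \eqref{eq:R1}.} Fix $K>2$; constants may now depend on $K$. Let $\ell_K\le m\le\ell_2$, and let $\xi$ be the uniform law on $\{0,\dots,m-1\}$. We first show that, uniformly in $m$,
\begin{equation}\label{eq:tri}
(a*\xi*\xi)(n)\sim nh_n .
\end{equation}
Put $\rho:=(\delta_0-f)*\xi$. Since $g=a*u*u$ and $u*(\delta_0-f)=\delta_0$, we have $a*\xi*\xi=g*\rho*\rho$. Explicitly,
\[
\rho_j=r_j/m\quad(0\le j<m),\qquad\rho_j=-f((j-m,j])/m\quad(j\ge m).
\]
The total sum of $\rho$ is $0$. Hence $\|\rho\|_1\sim2r_m\le Cr_n$, and
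\[
\sum_{j\le x}\rho_j=\sum_{j>x}|\rho_j|\sim r(x)\qquad\text{for }x\ge2m .
\]
For $n/4\le j\le n$, summing \eqref{eq:nu} over $(j-m,j+m]$ gives $a((j-m,j])W_m\le Cmg_n$. Therefore
\begin{equation}\label{eq:rho}
|\rho_j|\le Ch_n\qquad\text{for }n/4\le j\le n .
\end{equation}

Let $\gep\in(0,1)$. Let $\rho'$ and $\rho''$ be the restrictions of $\rho$ to $[0,\ell_{1+\gep}/2]$ and $(\ell_{1+\gep}/2,n]$. The sum of $\rho'$ is asymptotic to $(1+\gep)r_n$, and $\|\rho''\|_1\sim\gep r_n$. By \eqref{eq:H2},
\[
(g*\rho'*\rho')(n)=\big((1+\gep)^2+o(1)\big)r_n^2g_n\sim(1+\gep)^2nh_n .
\]
The remainder is $\sum_{j\le n}g_{n-j}\sigma_j$, where $\sigma:=(2\rho'+\rho'')*\rho''$. Since $\|\sigma\|_1\le C\gep r_n^2$, the terms with $j\le n/2$ contribute at most $C\gep nh_n$. For $n/2<j\le n$, \eqref{eq:rho} gives $|\sigma_j|\le(|\rho|*|\rho|)(j)\le Cr_nh_n$. Slow variation of $U$ gives $g([0,n])=o(nU_n)$, so these terms contribute $o(nh_n)$. Letting $\gep\to0$ proves \eqref{eq:tri}.

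To remove the double averaging, let $m':=\ell_{2K}=o(m)$, and let $\xi'$ be the corresponding uniform law. By \eqref{eq:tri} (with $3K$ in place of $K$) and \eqref{eq:H2}, the sequence $a':=a*\xi'*\xi'$ is uniformly asymptotic to $nh_n$ on $(n-m,n+2m']$. Since $a\ge0$,
\[
a'((n-m+2m',n])\le a((n-m,n])\le a'((n-m,n+2m']).
\]
So $a((n-m,n])\sim mnh_n$, which is \eqref{eq:R1} because $m=o(n)$.

\medskip
{\bf Proof of \eqref{eq:R2}.} Lemma \ref{lem:bulk} is now available, and $B_n$ is bounded. With \eqref{eq:nu} it gives
\[
\frac{r_n^2}{nh_n}\sum_{0\le m\le\ell_K}a_{n-m}w_m\to K^{-2}\qquad\text{for each }K\ge2 .
\]
The term $m=0$ yields \eqref{eq:small}. For $m$ larger than a constant we have
\[
w_m\ge U_{m/2}\min_{m/2\le j\le m}u_j\ge c\,h_m/r_m^3,
\]
with $c$ independent of $K$. Together these facts give \eqref{eq:R2}.\qed

\subsection{Proof of Theorem \ref{thm:two}}

\mbox{}

\smallskip
{\bf Proof of (i).} If $\gp(n):=\mu(n)/n$ is slowly varying, then \eqref{eq:g} and hence \eqref{eq:incr} hold. These imply that $\gp=o(r)$ and that $r$ is slowly varying, so sufficiency follows from Theorem \ref{thm:srt}.

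Conversely, let $u_n$ be regularly varying with index $-1$. Then $U_n$ and $r_n$ are slowly varying, and Theorem \ref{thm:srt} applies with $h_n=u_nr_n^2$. Filling $(3n/4,n]$ with windows of length $\ell_3(n)$, we get from \eqref{eq:R1} that $a((3n/4,n])\sim n^2h_n/4$. Hence $\mu(n)\sim n^2h_n$, and the stated conditions follow.

\medskip
{\bf Proof of (ii).} If $h=f$ satisfies \eqref{eq:H2}, then \eqref{eq:R1} is immediate. Condition \eqref{eq:R2} follows from
\begin{equation}\label{eq:tele}
\sum_{m=1}^{\ell_K}\frac{f_m}{r_m^3}\le C\sum_{m=1}^{\ell_K}\big(r_m^{-2}-r_{m-1}^{-2}\big)\le\frac C{K^2r_n^2}.
\end{equation}
Thus \eqref{eq:nagaev} holds.

Conversely, assume \eqref{eq:nagaev}. Let $\bar q:=f\ind_{[1,n]}/(1-r_n)$, and consider the probability
\[
Z:=r_n^2\sum_{k\ge0}(k+1)(1-r_n)^k\,\bar q^{*k}.
\]
It coincides with $r_n^2w$ on $[0,n]$, so $Z([0,\eta n])\to1$ for every $\eta>0$. Put $F:=f\ind_{[n/4,n]}$, so that $\|F\|_\infty\le Cf_n$. For $n/2\le x\le n$, \eqref{eq:nu} reads
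\[
r_n^2u_x=\sum_{j<x}(1-j/x)f_{x-j}Z_j .
\]
By \eqref{eq:w} and \eqref{eq:sv}, the terms with $j>x/2$ add up to $o(f_n)$. Hence $F=F*Z+o(f_n)$ uniformly on $[n/2,n]$. For fixed $p$, we have $F-F*Z^{*p}=\sum_{i<p}(F-F*Z)*Z^{*i}$, and so
\begin{equation}\label{eq:iter}
F=F*Z^{*p}+o(f_n)\qquad\text{uniformly on }[3n/4,n].
\end{equation}

By \eqref{eq:H1}, $f$ has span $1$ and satisfies \eqref{eq:M}. Let $1<K'<K$ and $M:=\ell_{K'}$. We apply Lemma \ref{lem:smooth} to $\bar q$ with $N=n$. Since $\Delta(M)\sim(K'-1)r_n$,
\[
\|Z^{*p}*H_M\|_1\le C\Big(\frac{r_n}{1-(1-r_n)e^{-c\Delta(M)}}\Big)^{2p}\longrightarrow\frac C{(1+c(K'-1))^{2p}},
\]
where $c,C$ do not depend on $p$. For $m\le\ell_K=o(M)$, \eqref{eq:iter} and \eqref{eq:V} give
\[
|f_n-f_{n-m}|\le Cf_n\big(\|Z^{*p}*H_M\|_1+m/M\big)+o(f_n).
\]
Letting $n\to\infty$ and then $p\to\infty$ proves \eqref{eq:H2} for $h=f$.\qed

\subsection{How do the conditions compare?}\label{sec:examples}

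Let
\[
f_n=\frac{c\,(2+\sin\omega_n)}{n\log^2(n+1)},
\]
where $\omega_n$ is $n$, $\sqrt n$ or $\log^2n$. In each case $\mu(n)/n\sim2c/\log^2n$, $r_n\sim2c/\log n$ and $\ell_K(n)=n^{1/K+o(1)}$, and \eqref{eq:R2} holds by \eqref{eq:tele}. Theorem \ref{thm:two} gives the following.
\begin{itemize}
\item For $\omega_n=n$, the sequence $u_n$ is regularly varying but \eqref{eq:nagaev} fails, as in the example of \cite[Section 4.3]{AB}.
\item For $\omega_n=\log^2n$, \eqref{eq:nagaev} holds but $u_n$ is not regularly varying.
\item For $\omega_n=\sqrt n$, both fail. This contrasts with $\alpha\in(0,1)$, where an upper bound on $f_n$ of the natural order is sufficient \cite{Don}.
\end{itemize}

The local limit theorem tolerates much larger atoms than the renewal theorem. Start from $f_n=c/(n\log^2(n+1))$, multiply $f_n$ by a factor $\beta_n\in[1,\sqrt n]$ when $n$ is a power of $2$, and normalize. By Theorem \ref{thm:two}(i) and \eqref{eq:small}, $u_n$ is regularly varying if and only if $\beta_n=o(\log^2n)$. On the other hand,
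\[
\min_{1\le m\le n}m\,e^{\gep r_m/r_n}=e^{(2+o(1))\sqrt{\gep\log n}} .
\]
So by Theorem \ref{thm:iff} with $\kappa(n)=1/r_n$, the local version of Darling's theorem holds if and only if $\log\beta_n=o(\sqrt{\log n})$.

\begin{thebibliography}{99}

\bibitem{AB} K. S. Alexander and Q. Berger, \emph{Local limit theorems and renewal theory with no moments}, Electron. J. Probab. 21 (2016), no. 66.

\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}, European Mathematical Society, 2003.

\bibitem{AST} G. Ascione, M. Savov and B. Toaldo, \emph{Regularity and asymptotics of densities of inverse subordinators}, arXiv:2303.13890.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CD} F. Caravenna and R. Doney, \emph{Local large deviations and the strong renewal theorem}, Electron. J. Probab. 24 (2019); arXiv:1612.07635.

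\bibitem{CSZ} F. Caravenna, R. Sun and N. Zygouras, \emph{The Dickman subordinator, renewal theorems, and disordered systems}, Electron. J. Probab. 24 (2019); arXiv:1805.01465.

\bibitem{CK} S. Cho and P. Kim, \emph{Estimates on transition densities of subordinators with jumping density decaying in mixed polynomial orders}, arXiv:1912.10565.

\bibitem{Dar} D. A. Darling, \emph{The influence of the maximum term in the addition of independent random variables}, Trans. Amer. Math. Soc. 73 (1952), 95--107.

\bibitem{Don} R. A. Doney, \emph{One-sided local large deviation and renewal theorems in the case of infinite mean}, Probab. Theory Related Fields 107 (1997), 451--465.

\bibitem{DR} R. A. Doney and V. Rivero, \emph{Asymptotic behaviour of first passage time distributions for subordinators}, arXiv:1306.1503.

\bibitem{FM} J. L. Fern\'andez and V. J. Maci\'a, \emph{Large powers asymptotics, Khinchin families and Lagrangian distributions}, arXiv:2201.11746.

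\bibitem{GL} A. Garsia and J. Lamperti, \emph{A discrete renewal theorem with infinite mean}, Comment. Math. Helv. 37 (1962/63), 221--234.

\bibitem{GLT} T. Grzywny, \L. Le\.zaj and B. Trojan, \emph{Transition densities of subordinators of positive order}, arXiv:1812.06793.

\bibitem{GRT} T. Grzywny, M. Ryznar and B. Trojan, \emph{Asymptotic behaviour and estimates of slowly varying convolution semigroups}, arXiv:1606.04178.

\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On the number of prime factors of an integer}, Duke Math. J. 56 (1988), 471--501.

\bibitem{JP} N. C. Jain and W. E. Pruitt, \emph{Lower tail probability estimates for subordinators and nondecreasing random walks}, Ann. Probab. 15 (1987), 75--101.

\bibitem{Nag} S. V. Nagaev, \emph{The renewal theorem in the absence of power moments}, Theory Probab. Appl. 56 (2012), 166--175.

\bibitem{NW} S. V. Nagaev and V. I. Wachtel, \emph{On sums of independent random variables without power moments}, Sib. Math. J. 49 (2008), 1091--1100.

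\end{thebibliography}

\end{document}
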